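# On the size of the matrices needed for Property kL and for k-invertibility preserving mappings

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This article takes up a question which Christensen left open in [5]. Let $\mathcal A$ be a unital algebra of complex matrices and $\varphi$ a unital linear mapping of $\mathcal A$ into $M_n=M_n(\mathbb C)$. Kaplansky [9] had asked how close to multiplicative such a mapping must be if it preserves invertibility, and the examples in [5] show that it can be very far from it.

The situation changes if $\varphi$ is *$k$-invertibility preserving*, that is, if the entrywise extension $\varphi_k$ to $k\times k$ matrices preserves invertibility. By the main theorem of [5], for large $k$ this forces $\varphi$ to be a homomorphism modulo the Jacobson radical of the algebra $\mathcal B$ generated by $\mathcal L=\varphi(\mathcal A)$. A parallel theorem characterizes simultaneous triangularizability by Property $kL$, which is Property $L$ of Motzkin and Taussky [14] with $k\times k$ matrices as coefficients. The question is how large $k$ has to be.

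Two parameters are used in [5]. One is $c=\dim\mathcal B-\dim\mathcal L$. The other is the semi-simple defect $t$, the least number such that products of $t+1$ elements of $\mathcal L$ span $\mathcal B$ modulo the radical. They satisfy $t\le c<n^2$. Christensen proves that $k=t+3$, and hence $k=c+3$, suffices, and he suggests that the true order may be $\sqrt t$.

Later progress has come from bounds on the length of matrix algebras. Shitov's bound [16], recently sharpened by Sprung [17], gives $t=O(n\log n)$, so a $k$ of that order suffices. Klep and Volčič [10] used an earlier length bound in a closely related determinantal criterion, with matrices of size about $n^{3/2}$. Since $t$ can be of order $n$, no estimate of $t$ can lead to a sublinear bound, and we know of no such bound in the literature.

Our main result, Theorem 5.3 in Section 5, says that it suffices to take an explicitly given $k$ of order
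$$c^{1/4}(\log c)^{5/2},\qquad\text{and hence one of order}\qquad n^{1/2}(\log n)^{5/2}.$$
We also determine the order of $k$ as a function of $t$. Any $k\ge (t+3)/2$ suffices, while for every $k$ there is a counterexample with $t\le 4k$. So the order is linear, and the suggested $\sqrt t$ is not enough. Section 4 contains the same results for Property $kL$.

We do not determine the order of the best $k$ as a function of $n$. Our lower bound is $\frac12\log_2 n$. Proposition 4.6 shows that, up to a factor $\log n$, this problem is equivalent to finding the smallest algebraic branching program which computes a polynomial identity of $M_k$. That question goes back to Bogdanov and Wee [3]. Exponential lower bounds are known for the number of monomials of an identity [2], and superpolynomial ones for homogeneous circuits of constant depth [11]. For branching programs we know only of the linear bound given by the degree. Corollary 3.5 raises it to order $k^2/(\log k)^3$.

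Section 3 contains the main work, a study of how the kernel of a matrix pencil changes when the size of the variables drops by one. Section 2 collects the tools. Three ideas are borrowed.

- Lemma 2.4 is a variant of Shitov's descent by halving ranks [16].
- The use of division algebras to control ranks of pencils follows Ivanyos, Qiao and Subrahmanyam [7] and Derksen and Makam [6].
- From Iwamasa [8] we take the idea of comparing the rank of a mapping $z\mapsto\sum g_vzh_v$ on a division algebra with its number of terms. We need a much stronger comparison than his, and obtain it in prime degree from the uncertainty principle for cyclic groups of prime order.

## 2. Basic observations

Throughout, $\mathcal L$ is a subspace of $M_n$ containing $I$, $\mathcal B$ is the algebra generated by $\mathcal L$, and $J$ is the radical of $\mathcal B$. We write $\mathcal L^j$ for the span of the products of $j$ elements of $\mathcal L$. The *semi-simple defect* $\operatorname{sd}(\mathcal L)$ is the least $t\ge0$ with $\mathcal L^{t+1}+J=\mathcal B$.

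We use two descriptions of $J$. By [5, Proposition 2.4], an element $H$ of $\mathcal B$ lies in $J$ if and only if
$$\operatorname{tr}(Hw)=0\quad\text{for all }w\in\mathcal L^{\operatorname{sd}(\mathcal L)+1}.\tag{1}$$
Next, put $\mathcal B$ in block triangular form with irreducible diagonal blocks. Each block is a homomorphism $\pi$ of $\mathcal B$ onto a full matrix algebra, by Burnside's theorem, and $J$ is the intersection of the kernels of these blocks.

The first lemma is the staircase argument familiar from polynomial identities [1]. It handles products twice as long as the cyclic matrices used in [5].

**2.1 Lemma.** *Let $k\ge 2$ and let $f_1,\dots,f_{2k}$ be the matrix units $e_{11},e_{12},e_{22},e_{23},\dots,e_{kk},e_{k1}$ of $M_k$. For elements $a_1,\dots,a_{2k}$ of an algebra and scalars $s_j$ put $U=\sum_j s_jf_j\otimes a_j$. In the sum of the diagonal entries of $U^{2k}$, the coefficient of $s_1\cdots s_{2k}$ is the sum of the $2k$ cyclic rotations of $a_1\cdots a_{2k}$.*

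*Proof.* The $f_j$ are the edges of a directed cycle with a loop at each vertex. A closed walk using each edge once must take each loop between entering and leaving its vertex. So it is a rotation of $f_1,\dots,f_{2k}$. $\square$

To get below the length of $\mathcal B$ we replace words by entries of resolvents.

**2.2 Definition.** Let $\mathcal T_r=\mathcal T_r(\mathcal L)$ be the set of $n\times n$ matrices
$$M=(u\otimes I)(I-X)^{-1}(v\otimes I),$$
where $X\in M_r\otimes\mathcal L$, $I-X$ is invertible, $u$ is a row and $v$ is a column in $\mathbb C^r$. Let $\mathcal M_r\subseteq\mathcal B$ be the span of $\mathcal T_r$. An element $H$ of $\mathcal B$ is *$r$-null* if $HM$ is nilpotent for every $M\in\mathcal T_r$.

With this notation we have, for every scalar $\zeta$,
$$\det(I-X-\zeta\, vu\otimes H)=\det(I-X)\det(I-\zeta HM).\tag{2}$$

**2.3 Lemma.**

(i) *We have $I\in\mathcal T_1$ and $\mathbb C\mathcal T_r\subseteq\mathcal T_r\subseteq\mathcal T_{r+1}$. If $M\in\mathcal T_r$, $M'\in\mathcal T_s$ and $a\in\mathcal L$, then $M+M'$ and $MaM'$ lie in $\mathcal T_{r+s}$.*

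(ii) *Transposition maps $\mathcal T_r(\mathcal L)$ onto $\mathcal T_r(\mathcal L^\top)$.*

(iii) *To show that $H$ is $r$-null it suffices to consider $X$ near $0$. If $H$ is $r$-null and $\pi$ is a block, then $\pi(H)$ is $r$-null with respect to $\pi(\mathcal L)$.*

*Proof.* If $M$ and $M'$ come from $(X,u,v)$ and $(X',u',v')$, then $M+M'$ comes from $X\oplus X'$, and $MaM'$ comes from
$$\begin{pmatrix}X&vu'\otimes a\\0&X'\end{pmatrix}.$$
The rest of (i), and (ii), are immediate.

For fixed $u,v$, nilpotency of $HM$ is the vanishing of some rational functions of $X$. This gives the first part of (iii). The second follows because elements near $0$ in $M_r\otimes\pi(\mathcal L)$ lift to elements near $0$ in $M_r\otimes\mathcal L$. $\square$

Call a set $\mathcal T\subseteq M_n$ *transitive* if for every nonzero row $\psi$ and nonzero column $\alpha$ there is $M\in\mathcal T$ with $\psi M\alpha\ne0$.

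**2.4 Lemma.** *Let $\mathcal T$ be transitive and let $\operatorname{rank}H<2^s$. If $HM$ is nilpotent whenever $M$ is a linear combination of at most $s$ elements of $\mathcal T$, then $H=0$.*

*Proof.* We use induction on $s$, the case $s=0$ being trivial. Suppose $H\neq0$, and choose $M\in\mathcal T$ with $HMH\ne0$. Since $HM$ is nilpotent, there is a largest $j\ge1$ with $H'=(HM)^jH\ne0$. The range of $H'$ lies in both the kernel and the range of the restriction of $HM$ to the range of $H$. Hence
$$\operatorname{rank}H'\le\tfrac12\operatorname{rank}H<2^{s-1}.$$

Let $M'$ be a linear combination of at most $s-1$ elements of $\mathcal T$. For $\zeta\neq0$ and all $z$,
$$1=\det(I-\zeta HM-z\zeta^{-j}HM')=\det\bigl(I-z\zeta^{-j}(I-\zeta HM)^{-1}HM'\bigr).$$
As $\zeta\to\infty$ we have $\zeta^{-j}(I-\zeta HM)^{-1}H\to H'$. So $\det(I-zH'M')=1$ for all $z$, and $H'M'$ is nilpotent. By induction $H'=0$, a contradiction. $\square$

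The rest of this section concerns a standard division algebra of degree $k$. Let $\omega=e^{2\pi i/k}$, let $P\in M_k$ be the cyclic shift, and let $Q=\operatorname{diag}(1,\omega,\dots,\omega^{k-1})$. For $\gamma\in\mathbb Z^2$ put $W_\gamma=P^{\gamma_1}Q^{\gamma_2}$. The $W_\gamma$ with $\gamma\in\Gamma=\{0,\dots,k-1\}^2$ form a basis of $M_k$, and $W_\gamma W_\delta$ is a nonzero multiple of $W_{\gamma+\delta}$.

With indeterminates $\sigma_1,\sigma_2$, and $\sigma^\gamma=\sigma_1^{\gamma_1}\sigma_2^{\gamma_2}$, put
$$\Omega=\mathbb C(\sigma_1,\sigma_2),\qquad K=\mathbb C(\sigma_1^k,\sigma_2^k),\qquad \Delta=\operatorname{span}_K\{\sigma^\gamma W_\gamma:\gamma\in\Gamma\}\subseteq M_k(\Omega).$$
Then $\Delta$ is a $K$-algebra, and its displayed basis is also an $\Omega$-basis of $M_k(\Omega)$. So $\Delta$ is Zariski dense in $M_k(\Omega)$, and elements of $\Delta$ which are independent over $K$ are independent over $\Omega$.

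Order the monomials $\sigma^\gamma$ lexicographically. The *leading coefficient* of a nonzero matrix of Laurent polynomials is the complex matrix which multiplies the largest monomial occurring in it. Its rank is at most the rank of the matrix, as one sees from the minors.

A nonzero element of $\Delta$ can be scaled by an element of $K$ so that it has Laurent polynomial entries. Its leading coefficient is then a nonzero multiple of some $W_\gamma$, which is invertible. Thus $\Delta$ is a division algebra. By Gaussian elimination, a matrix over $\Delta$ of rank $\rho$ has rank $k\rho$ over $\Omega$.

When $k=p$ is prime we use two published consequences of Chebotarëv's theorem on the minors of the Fourier matrix.

* **(A)** [18] If $f\ne0$ is a complex function on $\mathbb Z/p$ and $\hat f$ is its Fourier transform, then $|\operatorname{supp}f|+|\operatorname{supp}\hat f|\ge p+1$.
* **(B)** [12] There is a row $\eta\in\mathbb C^p$ such that any $p$ of the $p^2$ vectors $\eta W_\gamma$, $\gamma\in\Gamma$, are linearly independent. (The statement for columns in [12] is equivalent, by transposition.)

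**2.5 Lemma.** *Let $k=p$ be prime and $\ell\le p$. If $q_1,\dots,q_\ell\in\Delta$ are independent over $K$, then the rows $\eta q_1,\dots,\eta q_\ell$ are independent over $\Omega$.*

*Proof.* We may change the basis of the $K$-span of the $q_j$. Scale $q_1$ so that it has Laurent polynomial entries, and let its leading coefficient be a multiple of $W_{\gamma(1)}$ with $\gamma(1)\in\Gamma$. Subtract $K$-multiples of $q_1$ from $q_2,\dots,q_\ell$ to remove their coordinates at $\gamma(1)$. Repeat with $q_2$, and so on.

The leading coefficients are now nonzero multiples of $W_{\gamma(1)},\dots,W_{\gamma(\ell)}$ with distinct $\gamma(j)\in\Gamma$. Divide each row $\eta q_j$ by its largest monomial. The matrix formed by these rows has a leading coefficient of rank $\ell$, by (B). $\square$

For the mapping in the next lemma, Iwamasa [8] proves $s\ell\ge k^2$ in any central division algebra of degree $k$. The two-dimensional form of (A) in our proof is a weak case of Meshulam's inequality [13].

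**2.6 Lemma.** *Let $k=p$ be prime and let $G(z)=\sum_{v=1}^s g_vzh_v$, with $g_v,h_v\in\Delta$, be a nonzero mapping on $\Delta$. If its range has dimension at most $\ell\le p$ over $K$, then $s\ge(p+1-\ell)^2$.*

*Proof.* Extend $G$ to an $\Omega$-linear mapping on $M_p(\Omega)$. Its rank is unchanged. Expanding the $g_v$ and $h_v$ gives
$$G(z)=\sum_{\gamma,\delta\in\Gamma}C_{\gamma\delta}W_\gamma zW_\delta,\qquad C_{\gamma\delta}\in\sigma^{\gamma+\delta}K,\qquad\operatorname{rank}C\le s.$$
After scaling by an element of $K$, the entries of $C$ are Laurent polynomials. Let $\sigma^\theta$ be the largest monomial in $C$ and let $C^0$ be the leading coefficient.

We have $C^0_{\gamma\delta}=0$ unless $\gamma+\delta\equiv\theta\pmod p$. So each row and each column of $C^0$ has at most one nonzero entry, and there are at most $s$ nonzero entries altogether. The coefficient of $\sigma^\theta$ in $G$ can therefore be written
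$$G_0(z)=\sum_{\gamma\in\Gamma}f(\gamma)W_\gamma zW_\gamma^{-1}W_\theta,\qquad 0<|\operatorname{supp}f|\le s.$$
Conjugation by $W_\gamma$ multiplies $W_\delta$ by $\omega^{\pm(\gamma_1\delta_2-\gamma_2\delta_1)}$, with a fixed sign. So $G_0$ sends the basis vectors $W_\delta$ to multiples of $W_\delta W_\theta$, and the factors are the values of the Fourier transform $\hat f$ on $(\mathbb Z/p)^2$. In particular $G_0\neq 0$, so it is the leading coefficient of $G$, and
$$|\operatorname{supp}\hat f|=\operatorname{rank}G_0\le\ell.$$

Let $F(\delta_1,\gamma_2)$ be the transform of $f$ in the first variable only, and choose $\delta_1$ with $F(\delta_1,\cdot)\ne0$. By (A), $F(\delta_1,\gamma_2)\ne0$ for at least $p+1-\ell$ values of $\gamma_2$. For each of them, $f(\cdot,\gamma_2)$ is nonzero, and its transform is supported in the projection of $\operatorname{supp}\hat f$ to the first coordinate. By (A) again, $f(\cdot,\gamma_2)$ has at least $p+1-\ell$ nonzero values. Hence $s\ge(p+1-\ell)^2$. $\square$

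## 3. Kernels of matrix pencils

A *pencil* is a family of linear mappings $A_0,\dots,A_g:E\to F$ between finite-dimensional complex spaces. For $x\in M_k^g$ and a subspace $U\subseteq E$ put
$$L(x)=I_k\otimes A_0-\sum_{i=1}^gx_i\otimes A_i,\qquad N(U)=\sum_{i=0}^gA_iU,$$
$$b_k(U)=\frac1k\min_{x\in M_k^g}\dim\bigl(\ker L(x)\cap(\mathbb C^k\otimes U)\bigr).$$
The minimum is attained on a nonempty Zariski open set. We write $\nu=\dim\ker A_0$. The integrality in the next lemma is the regularity lemma of [7].

**3.1 Lemma.** *The number $b_k(U)$ is an integer between $0$ and $\nu$. If $k\ge\nu$, then $b_{k+1}(U)\le b_k(U)$.*

*Proof.* The minimum does not change if $x$ may have entries in $\Omega$. By density it is then attained at some $x\in\Delta^g$, where ranks are multiples of $k$. The choice $x=0$ gives $b_k(U)\le\nu$. The choice $0\oplus x\in M_{k+1}^g$ gives
$$(k+1)b_{k+1}(U)\le kb_k(U)+\nu<(k+1)(b_k(U)+1).\qquad\square$$

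The key step says that if $b_k$ does not change between $p+1$ and $p$, then the kernel at level $p$ lives on a smaller part of the pencil.

**3.2 Proposition.** *Let $p$ be a prime with $\nu\le p/2$ and $\dim E\le p^2/4$. Suppose $b_{p+1}(E)=b_p(E)=b\ge1$. Then there is a subspace $U\subseteq E$ with*
$$b_p(U)=b\qquad\text{and}\qquad\dim N(U)\le\dim E-b.$$

*Proof.* Put $e=\dim E$ and choose bases of $E$ and $F$, so that $L(x)$ is a matrix with entries in $M_p$. At a suitable point of $\Delta^g$ it has rank $e-b$ over $\Delta$. After renumbering the bases, its upper left $(e-b)\times(e-b)$ corner $L_{11}(x)$ is therefore invertible on a nonempty Zariski open set. All points considered below lie in this set.

Let $L_{12}(x)$ be the remaining part of the first $e-b$ rows, and for $\mu\in M_p^b$ put
$$\xi(x,\mu)=\begin{pmatrix}-L_{11}(x)^{-1}L_{12}(x)\mu\\ \mu\end{pmatrix}\in M_p\otimes E.$$
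The kernel of $L(x)$ has dimension at least $bp$. Hence it has dimension exactly $bp$ and consists of the vectors $\xi(x,\mu)v$ with $v\in\mathbb C^p$. Let $U$ be the smallest subspace such that all $\xi(x,\mu)$ lie in $M_p\otimes U$. Then $b_p(U)=b$.

Since $\dim A_0E=e-\nu$, it suffices to prove that the image of $N(U)$ in $F/A_0E$ has dimension at most $\nu-b$. Suppose not, and put $\ell=\nu-b+1$, so that $1\le \ell\le p/2$. There are functionals $\psi_1,\dots,\psi_\ell$ on $F$ which vanish on $A_0E$ and are independent on $N(U)$. For $y\in M_p^g$ define
$$f_j(x,y,\mu)=\sum_{i=1}^gy_i\,(\mathrm{id}\otimes\psi_jA_i)\xi(x,\mu)\in M_p .$$
These are rational mappings with complex coefficients. By the choice of $U$ and the $\psi_j$ they are linearly independent over $\mathbb C$, and hence over $\Omega$. They take points of $\Delta^{2g+b}$ into $\Delta$, and by density their restrictions to $\Delta^{2g+b}$ are independent over $K$.

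We claim that at some point of $\Delta^{2g+b}$ their *values* are independent over $K$. Let $\rho$ be the largest dimension of the $K$-span of the values at one point, and suppose $\rho<\ell$. After renumbering, $f_1,\dots,f_\rho$ have independent values on a nonempty Zariski open subset of the $K$-space $\Delta^{2g+b}$. On this set
$$f_{\rho+1}=\sum_{j\le\rho}\lambda_jf_j,$$
where the $\lambda_j$ are rational functions with values in $K$. Differentiate with respect to one of the $2g+b$ variables in the direction $z\in\Delta$:
$$\partial_zf_{\rho+1}-\sum_{j\le\rho}\lambda_j\partial_zf_j=\sum_{j\le\rho}(\partial_z\lambda_j)f_j.\tag{3}$$

At a fixed point, the left side of (3), as a function of $z$, has the form $\sum_{v=1}^eg_vzh_v$ with $g_v,h_v\in\Delta$. To see this, let $\xi_1,\dots,\xi_e$ be the entries of $\xi$.

- For the variable $x_i$, the first $e-b$ entries of $\partial_z\xi$ are obtained by applying $L_{11}^{-1}$ to the first $e-b$ entries of $(z\otimes A_i)\xi$, and the others vanish. So we may take $h_v=\xi_v$.
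- For the variable $y_i$, the same choice of $h_v$ works.
- For an entry of $\mu$, the left side has the form $g_1z$.

The right side of (3) shows that the range of this mapping has dimension less than $\ell$. Since $e\le p^2/4<(p+1-\ell)^2$, the mapping is zero by Lemma 2.6. So all derivatives of the $\lambda_j$ vanish, and the $\lambda_j$ are constant. This contradicts the independence of the $f_j$ over $K$, and the claim follows.

By Lemma 2.5, the rows $\eta f_1,\dots,\eta f_\ell$ are independent at that point. So some minor of this system is a nonzero rational function with complex coefficients. The rows are therefore independent at a complex point $(x,y,\mu)$ as well. Put
$$\tilde x_i=\begin{pmatrix}0&\eta y_i\\0&x_i\end{pmatrix}\in M_{p+1}.$$
The kernel of $L(\tilde x)$ consists of the pairs $(w_0,w)\in E\oplus(\mathbb C^p\otimes E)$ with
$$L(x)w=0,\qquad A_0w_0=\sum_{i=1}^g(\eta y_i\otimes A_i)w .$$
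Applying $\psi_1,\dots,\psi_\ell$ to the second equation gives $\ell$ linear conditions on $w\in\ker L(x)$. They are independent, because on $w=\xi(x,\mu)v$ they read $\eta f_jv=0$. Given $w$, the vector $w_0$ is determined up to $\ker A_0$. Hence
$$\dim\ker L(\tilde x)\le bp-\ell+\nu=b(p+1)-1,$$
contrary to $b_{p+1}(E)=b$. $\square$

We now fix the numerical parameters. Let $p_j$ be the $j$-th prime. For an integer $d\ge2$ put
$$m=\bigl\lceil\sqrt{d\log_2d}\,\bigr\rceil,\qquad\varepsilon=m/d,$$
$$r(d)=p_{3m+1}+m+1,\qquad R(d)=2r(d)\lfloor\log_24d\rfloor.\tag{4}$$
Then $d\le m^2$ and $\varepsilon\le1$, so $(1+\varepsilon)^m\ge2^{\varepsilon m}\ge d$. Since $p_j=O(j\log j)$, we have
$$r(d)=O\bigl(d^{1/2}(\log d)^{3/2}\bigr),\qquad R(d)=O\bigl(d^{1/2}(\log d)^{5/2}\bigr).$$

Derksen and Makam [6] showed that a kernel at a level $k\ge\dim E$ forces a subspace $U$ with $\dim N(U)<\dim U$. For pencils with small $\nu$ we get an approximate form of this conclusion at a much lower level.

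**3.3 Proposition.** *Suppose $\dim E\le d$, $\nu\le m+1$, and $b_k(E)\ge1$ for some $k>p_{3m+1}$. Then there is a nonzero subspace $U\subseteq E$ with*
$$\dim N(U)+1\le(1+\varepsilon)\dim U.$$

*Proof.* Suppose there is none. We define $U_k=E$, and then $U_j\subseteq U_{j+1}$ for $j=k-1,\dots,p_{m+2}$, so that $b_j(U_j)\ge b_{j+1}(U_{j+1})\ge1$. Every such $j$ is at least $2m+3$. So $b_j(U_{j+1})\ge b_{j+1}(U_{j+1})$ by Lemma 3.1, and also $\nu\le j/2$ and $d\le j^2/4$.

If $j$ is prime and $b_j(U_{j+1})=b_{j+1}(U_{j+1})$, let $U_j$ be the subspace given by Proposition 3.2 for the pencil restricted to $U_{j+1}$. It is nonzero, so
$$(1+\varepsilon)\dim U_j<\dim N(U_j)+1\le\dim U_{j+1}.$$
In all other cases put $U_j=U_{j+1}$.

The integer $b_j(U_j)$ stays between $1$ and $m+1$, so it increases at most $m$ times. We pass at least the $2m$ primes $p_{m+2},\dots,p_{3m+1}$, so Proposition 3.2 is used at least $m$ times. The last subspace is nonzero and has dimension less than $d(1+\varepsilon)^{-m}\le1$, which is impossible. $\square$

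We return to $\mathcal L$, $\mathcal B$ and the spaces $\mathcal M_r$ of Section 2.

**3.4 Theorem.** *Let $d\ge2$, $r=r(d)$ and $\alpha\in\mathbb C^n$. Then either $\mathcal M_r\alpha=\mathcal B\alpha$ or $\dim\mathcal M_r\alpha>d$.*

*Proof.* Put $V_k=\mathcal M_k\alpha$, and suppose that $V_r\ne\mathcal B\alpha$ and $\dim V_r\le d$. By Lemma 2.3 we have $\alpha\in V_k$ and $\mathcal LV_k\subseteq V_{k+1}$. An $\mathcal L$-invariant $V_k$ would equal $\mathcal B\alpha$. Hence $V_1\subsetneq\dots\subsetneq V_r$, and $V_r$ is not invariant.

For a subspace $U$ of $\mathbb C^n$ put
$$\overline U=\mathcal LU+\mathbb C\alpha,\qquad\Phi(U)=\dim\overline U-(1+\varepsilon)\dim U,$$
and let $k_0=p_{3m+1}+1$, so that $r=k_0+m$.

We claim that if $k_0\le k\le r$, $U\subsetneq V_k$ and $\Phi(U)\le1$, then there is $U'$ with
$$U\subsetneq U'\subseteq V_k,\qquad\Phi(U')\le\Phi(U)-1.$$
Let $a_1,\dots,a_g$ be a basis of $\mathcal L$. Consider the pencil from $E=V_k/U$ to $F=\mathbb C^n/\overline U$ in which $A_0$ is induced by $I$ and $A_i$ by $a_i$. Here
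$$\nu\le\dim\overline U-\dim U=\Phi(U)+\varepsilon\dim U\le1+m.$$

Let $X=\sum x_i\otimes a_i$ with $I-X$ invertible, and let $v\in\mathbb C^k$. The vector $(I-X)^{-1}(v\otimes\alpha)$ lies in $\mathbb C^k\otimes V_k$. Its image in $\mathbb C^k\otimes E$ lies in $\ker L(x)$, because $\alpha\in\overline U$. Since $U\neq V_k$, this image is nonzero for some $v$ and all $x$ in a nonempty Zariski open set. Hence $b_k(E)\ge1$.

Proposition 3.3 now gives a subspace $U'/U$ of $E$. We have $N(U'/U)=\overline{U'}/\overline U$, so the inequality in that proposition is the claimed one.

Start from $\Phi(0)=1$ and apply the claim repeatedly with $k=k_0$. This gives $\Phi(V_{k_0})\le0$. In the same way, $\Phi(V_k)\le\Phi(V_{k-1})-1$ for $k_0<k\le r$. Thus $\Phi(V_r)\le-m$. But $V_r$ is not invariant, so $\Phi(V_r)\ge1-\varepsilon d=1-m$, a contradiction. $\square$

Given strictly triangular matrices $a_1,\dots,a_g\in M_n$, a row $\psi$ and a column $\alpha$, form the non-commutative polynomial
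$$f=\sum_w\bigl(\psi\, w(a)\,\alpha\bigr)\,w,\tag{5}$$
where $w$ runs over the words in $g$ letters. We say that $f$ has a *representation of size $n$*. Up to two extra vertices, these are the polynomials computed by algebraic branching programs with $n$ vertices. For $x\in M_k^g$ we have
$$f(x)=(I_k\otimes\psi)\Bigl(I-\sum x_i\otimes a_i\Bigr)^{-1}(I_k\otimes\alpha).\tag{6}$$

**3.5 Corollary.** *A nonzero polynomial with a representation of size $d\ge2$ is not an identity of $M_{r(d)}$.*

*Proof.* Let $\mathcal L=\operatorname{span}(I,a_1,\dots,a_g)$ and $r=r(d)$, and suppose $f$ vanishes on $M_r$. For $X=x_0\otimes I+\sum x_i\otimes a_i$ near $0$ we can factor $(I_r-x_0)\otimes I$ out of $I-X$. Then (6) gives $\psi M\alpha=0$ for the corresponding $M\in\mathcal T_r$. By rationality this holds for all $M\in\mathcal T_r$. Theorem 3.4 gives $\psi\mathcal B\alpha=0$, so $f=0$. $\square$

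The following theorem is the form in which Sections 4 and 5 use these results.

**3.6 Theorem.** *Let $d\ge2$ and $\dim\mathcal B-\dim\mathcal L\le d^2$. Then every $R(d)$-null element of $\mathcal B$ belongs to $J$.*

*Proof.* Passing to a block does not increase the codimension of $\mathcal L$ in $\mathcal B$. By Lemma 2.3(iii) we may therefore assume $\mathcal B=M_n$, and we must show that an $R(d)$-null element $H$ is zero. Put $r=r(d)$ and $s=\lfloor\log_24d\rfloor$.

First, $\mathcal T_{2r}$ is transitive. Otherwise $\psi\mathcal T_{2r}\alpha=0$ for some nonzero $\psi$ and $\alpha$, and Lemma 2.3(i) gives
$$(\psi\mathcal M_r)\,\mathcal L\,(\mathcal M_r\alpha)=0.$$
Since $I\in\mathcal L$, neither $\psi\mathcal M_r$ nor $\mathcal M_r\alpha$ is the whole space. By Theorem 3.4, applied to $\mathcal L$ and to $\mathcal L^\top$, both have dimension greater than $d$. Then $\mathcal L$ has codimension greater than $d^2$, contrary to the hypothesis.

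Next, $ab\in\mathcal T_3$ for $a,b\in\mathcal L$. So the bilinear form $\operatorname{tr}(Hab)$ on $M_n$ vanishes on $\mathcal L\times\mathcal L$, and its rank is at most twice the codimension of $\mathcal L$. That rank is $n\operatorname{rank}H$. Hence $(\operatorname{rank}H)^2\le2d^2$, and $\operatorname{rank}H<2d<2^s$.

Every linear combination of at most $s$ elements of $\mathcal T_{2r}$ lies in $\mathcal T_{2rs}=\mathcal T_{R(d)}$. Lemma 2.4 gives $H=0$. $\square$

## 4. Property kL and simultaneous triangularization

We recall the definition from [5].

**4.1 Definition.** A set $\mathcal S\subseteq M_n$ has *Property $kL$* if the characteristic roots of each $a\in\mathcal S$ can be numbered $\lambda_1^a,\dots,\lambda_n^a$ so that
$$\det\Bigl(zI-\sum_jx_j\otimes a_j\Bigr)=\prod_{i=1}^n\det\Bigl(zI_k-\sum_j\lambda_i^{a_j}x_j\Bigr)$$
for all $z\in\mathbb C$ and all finite families $a_j\in\mathcal S$, $x_j\in M_k$.

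Property $kL$ implies Property $k'L$ for $k'\le k$, and it is preserved when $I$ is added to $\mathcal S$ [5, Lemmas 3.3 and 3.5]. A triangularizable set has it for every $k$. In this section $\mathcal L=\operatorname{span}(\mathcal S\cup\{I\})$.

We begin with the limits on any theorem in the converse direction. They come from polynomial identities, by the usual linearization.

**4.2 Lemma.** *Suppose the polynomial $f$ in (5) is nonzero and is an identity of $M_k$. Then $\mathcal S=\{a_1,\dots,a_g,\alpha\psi\}$ has Property $kL$ with all roots zero, and $\mathcal S$ is not triangularizable.*

*Proof.* By (6), for all $x_0,\dots,x_g\in M_k$,
$$\det\Bigl(I-\sum x_i\otimes a_i-x_0\otimes\alpha\psi\Bigr)=\det\bigl(I_k-f(x)x_0\bigr)=1.$$
Scaling the $x_i$ gives Property $kL$ with all roots zero. If $\mathcal S$ were triangularizable, its elements would become strictly triangular. Then $\psi w(a)\alpha=\operatorname{tr}(w(a)\alpha\psi)$ would vanish for every word $w$, contrary to $f\neq0$. $\square$

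**4.3 Example.** We use the exterior algebra of $\mathbb C^{2k}$, as in Rosset's proof [15] of the Amitsur–Levitzki theorem. It has dimension $n=4^k$ and a basis $e_S$ indexed by the subsets $S$ of $\{1,\dots,2k\}$. Let $a_i$ be exterior multiplication by $e_i$, let $\alpha=1$, and let $\psi$ be the coefficient of $e_1\wedge\dots\wedge e_{2k}$. Then (5) is the standard polynomial of degree $2k$, which vanishes on $M_k$ by [1]. So $\mathcal S=\{a_1,\dots,a_{2k},\alpha\psi\}$ has Property $kL$ and is not triangularizable.

Write $a_S$ for the product of the $a_i$ with $i\in S$, and $S^c$ for the complement of $S$. The matrix $a_T\,\alpha\psi\,a_{S^c}$ is, up to sign, the matrix unit taking $e_S$ to $e_T$. It is a product of at most $4k+1$ elements of $\mathcal S$. Hence $\mathcal B=M_n$ and $\operatorname{sd}(\mathcal L)\le4k$. In particular, no bound of order $\sqrt{\operatorname{sd}(\mathcal L)}$ is possible.

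**4.4 Lemma.** *If $\mathcal S$ has Property $(r+2)L$ and $a,b\in\mathcal S$, then $H=ab-ba$ is $r$-null.*

*Proof.* With $X,u,v,M$ as in Definition 2.2, put
$$Z=\begin{pmatrix}X&\zeta v\otimes a&-\zeta v\otimes b\\u\otimes b&0&0\\u\otimes a&0&0\end{pmatrix}.$$
Taking the Schur complement and using (2), we get
$$\det(I-Z)=\det(I-X)\det(I-\zeta HM).$$
By Property $(r+2)L$ for $\mathcal S\cup\{I\}$, the left side is a product of $n$ determinants of the same shape, in which the matrices from $\mathcal S\cup\{I\}$ are replaced by scalars. Scalars commute, so none of these determinants depends on $\zeta$. Hence $\det(I-\zeta HM)=1$ for all $\zeta$, and $HM$ is nilpotent. $\square$

We come to the main result of this section.

**4.5 Theorem.** *Let $\mathcal S\subseteq M_n$ and $t=\operatorname{sd}(\mathcal L)$. Let $d\ge2$ be an integer with $d^2\ge\dim\mathcal B-\dim\mathcal L$; for $n\ge2$ one may take $d=n$. Let $R(d)$ be as in (4), and suppose*
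$$k\ge\min\Bigl\{\frac{t+3}2,\ R(d)+2\Bigr\}.$$
*Then $\mathcal S$ is simultaneously triangularizable if and only if it has Property $kL$.*

*Proof.* Suppose $\mathcal S$ has Property $kL$. It suffices to show that $ab-ba\in J$ for all $a,b\in\mathcal S$, since all blocks are then one-dimensional. If $k\ge R(d)+2$, this follows from Lemma 4.4 and Theorem 3.6.

Suppose $2k\ge t+3$. Take $a_1,\dots,a_{2k}\in\mathcal S\cup\{I\}$ and form $U$ as in Lemma 2.1. Let $U_i\in M_k$ be formed in the same way from the scalars $\lambda_i^{a_j}$. Property $kL$ gives $\operatorname{tr}U^{2k}=\sum_i\operatorname{tr}U_i^{2k}$. Comparing the coefficients of $s_1\cdots s_{2k}$, we find
$$\operatorname{tr}(a_1\cdots a_{2k})=\sum_{i=1}^n\lambda_i^{a_1}\cdots\lambda_i^{a_{2k}}.$$
The right side is symmetric in the $a_j$. So $\operatorname{tr}((ab-ba)w)=0$ for all $w\in\mathcal L^{2k-2}$. This space contains $\mathcal L^{t+1}$, and (1) applies. $\square$

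We close the section by locating what remains open. Let $\kappa(n)$ be the least $k$ such that Property $kL$ implies triangularizability for all sets of matrices of size at most $n$. By Example 4.3 and Theorem 4.5,
$$\tfrac12\log_2n<\kappa(n)=O\bigl(n^{1/2}(\log n)^{5/2}\bigr).$$
Let $\beta(n)$ be the least $r$ such that no nonzero polynomial with a representation of size at most $n$ is an identity of $M_r$.

**4.6 Proposition.** $\beta(n)\le\kappa(n)\le2+\beta(n)\lfloor\log_22n\rfloor$.

*Proof.* The first inequality follows from Lemma 4.2. For the second, put $r=\beta(n)$. We first show that $\mathcal M_r\alpha=\mathcal B\alpha$ for every $\alpha$ and every $\mathcal L$ of matrices of size at most $n$.

Otherwise there is $\psi$ with $\psi\mathcal M_r\alpha=0$ and $\psi\mathcal B\alpha\ne0$. Let $a_1,\dots,a_g$ be a basis of $\mathcal L$. By the Neumann series, every homogeneous part of the formal series (5) is an identity of $M_r$. Let $j$ be least with $\psi\mathcal L^j\alpha\ne0$, where $\mathcal L^0=\mathbb CI$ and $\mathcal L^{-1}=0$. Consider
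$$\bigoplus_{i=0}^j\mathcal L^i\alpha/\mathcal L^{i-1}\alpha .$$
The matrices $a_1,\dots,a_g$ induce mappings which raise the degree by one and vanish on the top summand, and $\psi$ induces a functional on that summand. This is a representation of size at most $n$ of the homogeneous part of degree $j$. That part is nonzero, contrary to the choice of $r$.

So $\mathcal T_r$ is transitive in each block. Put $s=\lfloor\log_22n\rfloor$, so that $n<2^s$. By Lemmas 2.3 and 2.4, every $rs$-null element lies in $J$. Lemma 4.4 completes the proof. $\square$

## 5. k-invertibility preserving mappings

In this section $\mathcal A$ is a unital algebra of complex matrices, $\varphi:\mathcal A\to M_n$ is a unital linear mapping, $\varphi_k=\mathrm{id}\otimes\varphi$ on $M_k\otimes\mathcal A$, and $\mathcal L=\varphi(\mathcal A)$. If $\varphi$ is $k$-invertibility preserving, then it is $k'$-invertibility preserving for all $k'\le k$, as one sees by adding an identity block.

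We need the following result from [4], quoted in [5, Theorem 4.1 and Corollary 4.2]. If $\varphi$ preserves invertibility, then for all $a,b\in\mathcal A$ and $j\ge1$,
$$\operatorname{tr}\varphi(a)^j=\operatorname{tr}\varphi(a^j),\qquad\operatorname{tr}\varphi(ab)=\operatorname{tr}\varphi(ba).\tag{7}$$

The example of Section 4 carries over to mappings.

**5.1 Example.** Let $b_1,\dots,b_g$ be the $g=2k+1$ matrices of Example 4.3. On the algebra $\mathcal A$ of diagonal matrices of size $g+1$ define
$$\varphi(z_0,\dots,z_g)=z_0I+\sum_{i=1}^g(z_i-z_0)b_i.$$
If $(x_0,\dots,x_g)\in M_k\otimes\mathcal A$ is invertible, then its image is
$$(x_0\otimes I)\Bigl(I+\sum_{i=1}^g x_0^{-1}(x_i-x_0)\otimes b_i\Bigr).$$
The second factor has determinant $1$, so $\varphi$ is $k$-invertibility preserving. But $\mathcal A$ is commutative and $\mathcal B=M_n$, so $\varphi$ is not a homomorphism modulo the radical. Here $n=4^k$ and $\operatorname{sd}(\mathcal L)\le4k$.

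**5.2 Lemma.** *If $\varphi$ is $(r+1)$-invertibility preserving and $a,b\in\mathcal A$, then $H=\varphi(a)\varphi(b)-\varphi(ab)$ is $r$-null.*

*Proof.* Let $X,u,v,M$ be as in Definition 2.2. By Lemma 2.3(iii) we may take $X$ near $0$. Then $X=\varphi_r(Y)$ for some $Y$ with $1-Y$ invertible. For every $\zeta\in\mathbb C$ the element
$$Z=\begin{pmatrix}1-Y+\zeta\,vu\otimes ab&\zeta v\otimes a\\u\otimes b&1\end{pmatrix}\in M_{r+1}\otimes\mathcal A$$
is invertible, since its Schur complement is $1-Y$. Therefore $\varphi_{r+1}(Z)$ is invertible, and so is its Schur complement $I-X-\zeta\,vu\otimes H$. By (2), $\det(I-\zeta HM)$ has no zero. Hence $HM$ is nilpotent. $\square$

**5.3 Theorem.** *Let $\mathcal B$ be the algebra generated by $\varphi(\mathcal A)$, and put*
$$t=\operatorname{sd}(\varphi(\mathcal A)),\qquad c=\dim\mathcal B-\dim\varphi(\mathcal A).$$
*Let $d\ge2$ be an integer with $d^2\ge c$, let $R(d)$ be as in (4), and suppose*
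$$k\ge\min\Bigl\{\frac{t+3}2,\ R(d)+1\Bigr\}.$$
*Then $\varphi$ is $k$-invertibility preserving if and only if it is a homomorphism modulo the Jacobson radical of $\mathcal B$. In particular, one may take $k=O(c^{1/4}(\log c)^{5/2})$, and hence $k=O(n^{1/2}(\log n)^{5/2})$.*

*Proof.* If $\varphi$ is a homomorphism modulo $J$, then $\varphi_k$ is a unital homomorphism modulo the nilpotent ideal $M_k\otimes J$. So it preserves invertibility.

Conversely, let $\varphi$ be $k$-invertibility preserving, and put $H=\varphi(a)\varphi(b)-\varphi(ab)$ for $a,b\in\mathcal A$. If $k\ge R(d)+1$, then $H\in J$ by Lemma 5.2 and Theorem 3.6.

Suppose $2k\ge t+3$. For $a_1,\dots,a_{2k}\in\mathcal A$ form $U$ as in Lemma 2.1. The first identity in (7), applied to $\varphi_k$, gives $\operatorname{tr}\varphi_k(U)^{2k}=\operatorname{tr}\varphi_k(U^{2k})$. Compare the coefficients of $s_1\cdots s_{2k}$ and use the second identity in (7) to identify the rotations. This gives
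$$\operatorname{tr}\bigl(\varphi(a_1)\cdots\varphi(a_{2k})\bigr)=\operatorname{tr}\varphi(a_1\cdots a_{2k}).$$
The right side is the same for $(a_1,a_2)=(a,b)$ as for $(a_1,a_2)=(ab,1)$. So $\operatorname{tr}(Hw)=0$ for all $w\in\mathcal L^{2k-2}\supseteq\mathcal L^{t+1}$, and $H\in J$ by (1).

The last assertion follows by taking $d=\max(2,\lceil\sqrt c\,\rceil)$ and using $c<n^2$. $\square$

**5.4 Remark.** By Theorems 4.5 and 5.3 and Examples 4.3 and 5.1, in both problems the least $k$ which works for all semi-simple defects up to $t$ satisfies
$$\lfloor t/4\rfloor+1\le k\le\lceil(t+3)/2\rceil .$$
This settles the order of growth in $t$, but we have not determined the constant.

## References

1. Amitsur, S. A. and Levitzki, J., *Minimal identities for algebras*, Proc. Amer. Math. Soc. **1** (1950), 449–463.
2. Arvind, V., Joglekar, P. S., Mukhopadhyay, P. and Raja, S., *Randomized polynomial-time identity testing for noncommutative circuits*, Theory of Computing **15** (2019).
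3. Bogdanov, A. and Wee, H., *More on noncommutative polynomial identity testing*, Proc. 20th IEEE Conference on Computational Complexity (2005), 92–99.
4. Christensen, E., *Two generalizations of the Gleason–Kahane–Żelazko theorem*, Pacific J. Math. **177** (1997), 27–32.
5. Christensen, E., *On invertibility preserving linear mappings, simultaneous triangularization and Property L*, arXiv:funct-an/9702017 (1997).
6. Derksen, H. and Makam, V., *Polynomial degree bounds for matrix semi-invariants*, Adv. Math. **310** (2017), 44–63.
7. Ivanyos, G., Qiao, Y. and Subrahmanyam, K. V., *Non-commutative Edmonds' problem and matrix semi-invariants*, Comput. Complexity **26** (2017), 717–763.
8. Iwamasa, Y., *Blow-up size for the noncommutative rank of linear symbolic matrices with low-rank coefficients*, arXiv:2611.31963 (2026).
9. Kaplansky, I., *Algebraic and analytic aspects of operator algebras*, CBMS Regional Conference Series in Math. **1** (1970).
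10. Klep, I. and Volčič, J., *Free loci of matrix pencils and domains of noncommutative rational functions*, Comment. Math. Helv. **92** (2017), 105–130.
11. Lakhani, F. and Saxena, N., *Matrix identities are hard: Fast blackbox PIT for noncommutative exponential-size constant-depth homogeneous circuits*, ECCC Report TR26-173 (2026).
12. Lawrence, J., Pfander, G. E. and Walnut, D., *Linear independence of Gabor systems in finite dimensional vector spaces*, J. Fourier Anal. Appl. **11** (2005), 715–726.
13. Meshulam, R., *An uncertainty inequality for finite abelian groups*, European J. Combin. **27** (2006), 63–67.
14. Motzkin, T. S. and Taussky, O., *Pairs of matrices with property L*, Trans. Amer. Math. Soc. **73** (1952), 108–114.
15. Rosset, S., *A new proof of the Amitsur–Levitski identity*, Israel J. Math. **23** (1976), 187–188.
16. Shitov, Y., *An improved bound for the lengths of matrix algebras*, Algebra & Number Theory **13** (2019), 1501–1507.
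17. Sprung, F. I., *A log-log saving for matrix-algebra length and terseness*, arXiv:2607.16679 (2026).
18. Tao, T., *An uncertainty principle for cyclic groups of prime order*, Math. Res. Lett. **12** (2005), 121–127.
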